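# On the limit regularity of dispersive waves and the exact dimension in the Talbot effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic step function that evolves under a dispersive equation becomes a fractal at irrational times. We determine the dimension of this fractal. For the Airy and Korteweg–de Vries equations, and for the linear and cubic Schrödinger equations, the graph has upper box dimension exactly $3/2$ at *every* irrational time. For dispersion of higher order the upper bound holds at all times, with equality at almost all times. We also compute the dimension of the Schrödinger density on *every* line in space-time, and obtain the values $3/2$, $7/4$ and $5/4$ conjectured by Berry and Klein. For the Airy equation the dimension on almost every line is $11/6$. The proofs use the interpolation principle of Cioica-Licht and Weimar, applied to single scales and to groups of scales selected by the arithmetic of the time.

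## 1 Introduction

The regularity of a periodic dispersive wave depends on the arithmetic nature of the time at which it is observed. Let $\omega$ be a polynomial of degree $d\ge2$ with integer coefficients, let $g$ have bounded variation on $\mathbb T=\mathbb R/\mathbb Z$, and consider

$$u(t,x)=\sum_{n\in\mathbb Z}\widehat g(n)\,e\big(t\omega(n)+nx\big),\qquad e(y):=e^{2\pi iy}.\tag{$*$}$$

The choices $\omega(n)=n^2$ and $\omega(n)=n^3$ give the Schrödinger and the Airy equation. For rational $t$, the profile $u(t,\cdot)$ is a finite combination of translates of $g$. For irrational $t$ it is continuous, even if $g$ has jumps [17]. This is the Talbot effect.

For the Schrödinger equation with step data, Berry and Klein [2, 3] conjectured that the graph of $|u|^2$ has dimension $3/2$ in space, $7/4$ in time, and $5/4$ along certain diagonals. Olver [16] and Chen and Olver [6, 7] observed similar fractals for the Airy and Korteweg–de Vries (KdV) equations. There the expected spatial dimension is again $3/2$.

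The following is known.

- For the Schrödinger equation, Rodnianski [19] obtained the value $3/2$ for the real and imaginary parts at almost every time. This was extended to the cubic equation in [12], and to $|u|^2$ for step data with rational jump points in [8].
- For $\omega(n)=n^d$ and almost every time, Chousionis, Erdoğan and Tzirakis [8] placed the dimension in $[1+2^{1-d},2-2^{1-d}]$. Erdoğan and Shakan [10] raised the lower bound to $3/2$. For Airy and KdV this leaves the range $[3/2,7/4]$.
- On almost every oblique line of rational slope, [10] and [4] give the range $[7/4,15/8]$ for Schrödinger and $[11/6,23/12]$ for Airy.

These upper bounds come from Hölder exponents. Reaching $3/2$ for the Airy equation in that way would require square-root cancellation in cubic Weyl sums, uniformly in the linear coefficient, which is an open problem. To the best of our knowledge, the exact dimension has not been determined for any $d\ge3$.

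In this paper we close all of these gaps. For $d\in\{2,3\}$ we also remove the exceptional set of times. Section 2 contains an abstract criterion for the dimension of a graph. In Section 3 we apply it to $(*)$ at a fixed time (Theorem 3.1), to two nonlinear equations (Theorem 3.7), and to lines in space-time (Theorem 3.8). Standard tools are collected in the appendix.

**Notation.** We write $\delta_hf=f(\cdot+h)-f$. Norms carry a subscript, while $\|y\|$ is the distance from $y$ to $\mathbb Z$. The letter $J$ denotes a compact interval of positive length. Estimates containing $\varepsilon$ hold for every $\varepsilon>0$, with constants depending on it. The $p$-variation is

$$V_p(f;J)=\sup_{x_0<\dots<x_k\text{ in }J}\Big(\sum_i|f(x_i)-f(x_{i-1})|^p\Big)^{1/p},$$

and for periodic $f$ we omit $J=[0,1]$. By $O_h(f;J)$ we denote the sum of the oscillations of $f$ over the intervals $J\cap[ih,(i+1)h]$, $i\in\mathbb Z$. If $F$ is real and continuous, the number $N_h$ of squares of the $h$-grid that meet its graph over $J$ satisfies

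$$h^{-1}O_h(F;J)\le N_h\lesssim h^{-1}\big(1+O_h(F;J)\big).\tag{1}$$

The upper box dimension is $\limsup_{h\to0}\log N_h/\log(1/h)$. We say that $f$ *has dimension* $D$ if, over every $J$, this number equals $D$ for $\operatorname{Re}f$, for $|f|^2$ and, unless $f$ is real, for $\operatorname{Im}f$.

**DeVore–Triebel diagrams.** Cioica-Licht and Weimar [9] exploit the fact that the points $(1/p,s)$ with $f\in B^s_{p,p}$ form a convex set. If the limit regularity is known for one $p$, then regularity for a larger $p$ caps the regularity for smaller $p$. Read in the other direction, the same convexity produces regularity between two known points.

For $(*)$ we need both directions. Conservation of the Sobolev norms fixes the boundary point $(1/2,1/2)$. An $L_4$-estimate at $(1/4,1/2)$ then caps the $L_1$-regularity at $1/2$, which bounds the dimension from below. Moreover, $(1/2,1/2)$ lies on the line $s=1/p$, above which Besov regularity controls the $p$-variation. Interpolation with any gain in $L_\infty$, however small, crosses this line. This bounds the dimension from above without any optimal estimate for Weyl sums.

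## 2 Main result

All dimensions in this paper are computed by means of the following theorem.

**Theorem 2.1.** *Let $f:\mathbb R\to\mathbb C$ be continuous, let $0<s<1$, and let $\mathcal H\subseteq(0,1)$ accumulate at $0$. Assume that for every $J$:*

- **(A)** *$O_h(f;J)\lesssim h^{s-1-\varepsilon}$ for $0<h<1$;*
- **(B)** *$\|\delta_hf\|_{L_4(J)}\lesssim h^{s-\varepsilon}$ for $h\in\mathcal H$;*
- **(C)** *$\|\delta_hf\|_{L_2(J)}\gtrsim h^s$ for small $h$;*
- **(D)** *either $f$ is real, or $\int\varphi\,(\delta_hf)^2=o(h^{2s})$ for every $\varphi\in C_c^\infty(\mathbb R)$.*

*Then $f$ has dimension $2-s$.*

We comment on the assumptions first.

**Remark 2.2.** Condition (A) can be obtained by interpolation. For $r>p$ we have

$$V_r(f)\le V_p(f)^{p/r}\big(2\|f\|_\infty\big)^{1-p/r},\qquad O_h(f)\lesssim h^{1/r-1}V_r(f).\tag{2}$$

Suppose that $f=\sum_kf_k$ and that $\sum_kV_p(f_k)^\theta\|f_k\|_\infty^{1-\theta}<\infty$ for all $\theta\in(0,1)$. Then $V_r(f)<\infty$ for all $r>p$, so (A) holds with $s=1/p$.

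**Remark 2.3.** (i) For $\mathcal H=(0,1)$, condition (B) is the additional regularity assumption of [9, Theorem 2.1]. We need it only along a sequence of scales, which may be arbitrarily sparse. This is what allows us to treat every irrational time.

(ii) Lower bounds for graph dimensions have been derived from Hölder's inequality before; see [5, 10, 19].

(iii) If $\mathcal H$ contains a sequence $h_k\downarrow0$ with $\log h_{k+1}/\log h_k\to1$, the proof shows that the lower box dimension is $2-s$ as well.

*Proof of Theorem 2.1.* Let $F=\Phi\circ f$, where $\Phi(z)$ is $\operatorname{Re}z$, $|z|^2$ or, for non-real $f$, $\operatorname{Im}z$. Since $\Phi$ is locally Lipschitz, (A) and (1) give the upper bound.

By (C), $f$ vanishes identically on no interval. Hence there is an interior point $x_0$ of $J$ with $w:=\nabla\Phi(f(x_0))\ne0$. We regard $w$ as a complex number; it is real if $f$ is real. By continuity there is an interval $I$ around $x_0$ such that, for small $h$, we have $I+[0,h]\subseteq J$ and

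$$\big|\delta_hF-\operatorname{Re}(\bar w\,\delta_hf)\big|\le\tfrac14|w||\delta_hf|\quad\text{on }I.$$

Choose $\varphi\in C_c^\infty(I)$ with $0\le\varphi\le1$ and $\varphi=1$ on a subinterval. The identity $2(\operatorname{Re}z)^2=|z|^2+\operatorname{Re}z^2$, together with (C) and (D), gives

$$\int\varphi\,|\operatorname{Re}(\bar w\,\delta_hf)|^2\ge\tfrac14|w|^2\int\varphi\,|\delta_hf|^2$$

for small $h$. Therefore $\|\delta_hF\|_{L_2(I)}\gtrsim h^s$. For small $h\in\mathcal H$ we interpolate $L_2$ between $L_1$ and $L_4$ and use (B):

$$2h\,O_h(F;J)\ge\|\delta_hF\|_{L_1(I)}\ge\frac{\|\delta_hF\|_{L_2(I)}^3}{\|\delta_hF\|_{L_4(I)}^2}\gtrsim h^{s+2\varepsilon}.$$

By (1), $N_h\gtrsim h^{s-2+2\varepsilon}$ for these $h$. ∎

## 3 Examples

### 3.1 Polynomial dispersion at a fixed time

Fix an even $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. For a real polynomial $P(n)=\sum_{k=0}^d\alpha_kn^k$ and $j\ge0$, set

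$$H_P^{\le j}(x)=\sum_{n\ne0}\chi(2^{-j}n)\frac{e(P(n)+nx)}{2\pi in},\qquad H_{P,j}=H_P^{\le j}-H_P^{\le j-1},$$

where $H_P^{\le-1}=0$. We shall see that $H_P=\lim_jH_P^{\le j}$ exists everywhere. For $P=0$ it is the sawtooth function $\sigma$, which equals $1/2-x$ on $(0,1)$. We understand $(*)$ pointwise as

$$u(t,\cdot)=\widehat g(0)+H_{t\omega}*dg.\tag{3}$$

**Theorem 3.1.** *Let $u$ be given by $(*)$.*

*(i) For all $r>2$ and all $t\in\mathbb R$ we have $V_r(u(t,\cdot))\le C_{d,r}V_1(g)$.*

*(ii) Let $g$ have a finite, non-zero number of jumps, and let $\varrho\in H^{3/4}(\mathbb T)$. Assume that $d$ is even, or that $\omega$ is an odd function and $g,\varrho$ are real. Then $u(t,\cdot)+\varrho$ has dimension $3/2$*

- *for every irrational $t$, if $d\in\{2,3\}$;*
- *for almost every $t$, if $d\ge4$.*

The term $\varrho$ is included for use in Section 3.2. The proof rests on three lemmas. In the first one we group the dyadic scales according to the size of

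$$Q_j=Q_j(P):=\min_{q\in\mathbb N}\Big(q+\sum_{k=2}^d2^{jk}\|q\alpha_k\|\Big).$$

This quantity is non-decreasing in $j$. A group may contain arbitrarily many scales, so its blocks cannot be estimated one at a time.

**Lemma 3.2.** *Let $c=c_d\le1/2$ be as in Proposition A.2. Let $\mathcal J$ be a finite interval of integers on which $2^m\le Q_j<2^{m+1}$. Then $K=\sum_{j\in\mathcal J}H_{P,j}$ satisfies*

$$V_2(K)\lesssim m+1,\qquad\|K\|_\infty\lesssim(m+1)2^{-cm},$$

*with constants depending only on $d$.*

*Proof.* By Lemma A.1 and Proposition A.2, a single block satisfies $V_2(H_{P,j})\lesssim1$ and $\|H_{P,j}\|_\infty\lesssim2^{-cm}$. Let $j^*=\max\mathcal J$. We may therefore discard the $O(m+1)$ indices with $j\le m+1$ or $j\ge j^*-m$. Let $[j_0,j_1]$ be the remaining range, and assume that it is non-empty. We may also assume $\alpha_0=\alpha_1=0$.

*Step 1: reduction to a rational phase.* Let $q$ attain the minimum in $Q_{j^*}$. Let $a_k$ be an integer nearest to $q\alpha_k$, and put $P_0(n)=\sum_{k\ge2}a_kn^k/q$. By minimality, $\gcd(q,a_2,\dots,a_d)=1$. For $j\le j^*$ we have

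$$\sum_{k\ge2}2^{jk}\|q\alpha_k\|\le\eta_j:=2^{m+1}4^{j-j^*}.$$

In particular $2^m\le Q_{j_1}\le q+2^{m-1}$, and so $2^{m-1}\le q<2^{m+1}$.

For $|n|\le2^{j+1}$ we have $|P(n)-P_0(n)|\lesssim\eta_j$. Thus the Fourier coefficients of $H_{P,j}-H_{P_0,j}$ are $O(2^{-j}\eta_j)$, and both its supremum and its $2$-variation are $O(\eta_j)$. Since $\sum_{j\le j_1}\eta_j\lesssim2^{-m}$, it suffices to estimate

$$K_0=\sum_{j=j_0}^{j_1}H_{P_0,j}=(\kappa_{j_1}-\kappa_{j_0-1})*H_{P_0},\qquad\widehat{\kappa_j}=\chi(2^{-j}\cdot).$$

Expanding the $q$-periodic sequence $e(P_0(n))$ in characters gives

$$H_{P_0}=\sum_{b=1}^qG(b)\,\sigma(\cdot-b/q),\qquad G(b)=\frac1q\sum_{n\bmod q}e\big(P_0(n)+nb/q\big).\tag{4}$$

*Step 2: the supremum.* We have $Q_j(P_0)=q$ for large $j$. Letting $j\to\infty$ in Proposition A.2 therefore shows that $|G(b)|\lesssim q^{-c}$. The kernel $\kappa_j$ reproduces affine functions and decays rapidly, so

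$$|\kappa_j*\sigma(x)-\sigma(x)|\lesssim(1+2^j\|x\|)^{-2}.$$

As $2^{j_0-1}>q$, it follows that

$$|K_0(x)|\lesssim q^{-c}\sum_{b=1}^q\big(1+q\|x-b/q\|\big)^{-2}\lesssim2^{-cm}.$$

*Step 3: the variation.* By (4) and $\sum_bG(b)=1$, the function $H_{P_0}(x)+x$ is constant on each interval $(k/q,(k+1)/q)$. Up to a common additive constant, its value there is

$$\sum_{b=1}^kG(b)=\frac kq+T(k/q)-T(0),\qquad T(x)=\sum_{\substack{-q/2<n\le q/2\\n\ne0}}\frac{e(P_0(n)+nx)}{q\,(1-e(-n/q))}.$$

The coefficients of $T$ are $O(1/|n|)$. Applying Lemma A.1 to its dyadic blocks gives $V_2(T)\lesssim\log2q$. Hence $V_2(H_{P_0})\lesssim m+1$. The $L_1$-norm of $\kappa_j$ does not depend on $j$, so Minkowski's inequality gives the same bound for $K_0$. ∎

Summing over $m$ and using (2), we obtain

$$V_r(H_P^{\le j})\le C_{d,r}\quad(r>2),\qquad\|H_P^{\le j'}-H_P^{\le j}\|_\infty\lesssim Q_j^{-c+\varepsilon}\quad(j'>j),\tag{5}$$

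uniformly in $P$. If one of $\alpha_2,\dots,\alpha_d$ is irrational, then $Q_j\to\infty$, and $H_P^{\le j}$ converges uniformly. Otherwise it converges pointwise by (4).

The second lemma provides the additional regularity.

**Lemma 3.3.** *The estimate $\|\delta_hH_{t\omega}\|_{L_4(\mathbb T)}\lesssim h^{1/2-\varepsilon}$ holds in each of the following cases.*

*(i) $d\in\{2,3\}$ and $h=1/q$, where $|\tau-a/q|\le q^{-2}$ and $\gcd(a,q)=1$. Here $\tau=d!\,\beta t$, and $\beta$ is the leading coefficient of $\omega$.*

*(ii) $d\ge2$, $0<h<1$, and $t$ lies outside a null set. Here the constant may depend on $t$.*

*Proof.* Put $S^\pm_M=\sum_{n=1}^Me(t\omega(\pm n)\pm nx)$. For any norm $X$, partial summation gives

$$\|H_{t\omega,j}\|_X\lesssim2^{-j}\max_{\pm,\ M\le2^{j+1}}\|S_M^\pm\|_X.\tag{6}$$

By Bernstein's inequality, $\|\delta_hH_{t\omega,j}\|_4\lesssim\min\{1,2^jh\}\|H_{t\omega,j}\|_4$. The two signs are treated alike, so we consider $S_M=S_M^+$.

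(i) Parseval's identity for $|S_M|^2$ gives

$$\|S_M\|_4^4=\sum_{|k|<M}\Big|\sum_{1\le n,\,n+k\le M}e\big(t\omega(n+k)-t\omega(n)\big)\Big|^2.$$

For $d=2$, the spacing property (S) of the appendix bounds this by

$$\sum_{|k|<M}\min\{M,\|\tau k\|^{-1}\}^2\lesssim(M/q+1)(M^2+q^2).$$

For $d=3$ we difference once more and use the divisor bound and (S). This yields

$$\sum_{|k|,|l|<M}\min\{M,\|\tau kl\|^{-1}\}\lesssim M^2+M^\varepsilon(M^2/q+1)(M+q\log2q).$$

In both cases $\|S_M\|_4^4\lesssim(Mq)^\varepsilon(M^3/q+q^2)$. Consequently

$$\|\delta_{1/q}H_{t\omega}\|_4\lesssim\sum_{2^j\le q}q^{-1/2+\varepsilon}+\sum_{2^j>q}(2^jq)^{-1/4+\varepsilon}\lesssim q^{-1/2+2\varepsilon}.$$

(ii) The integral $\int_0^1\|S_M\|_4^4\,dt$ counts the solutions in $[1,M]^4$ of

$$n_1+n_2=n_3+n_4,\qquad\omega(n_1)+\omega(n_2)=\omega(n_3)+\omega(n_4).$$

Since $d\ge2$, the polynomial $n\mapsto\omega(n)+\omega(k-n)$ is constant for at most one $k$. This value of $k=n_1+n_2$ contributes at most $M^2$ solutions. For any other $k$, the pair $(n_1,n_2)$ leaves at most $d$ choices for $n_3$. So there are $O(M^2)$ solutions.

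By (6), the norm of $H_{t\omega,j}$ in $L_4(\mathbb T^2)$ is $O(2^{-j/2})$. The Borel–Cantelli lemma gives $\|H_{t\omega,j}\|_4\lesssim2^{-j(1/2-\varepsilon)}$ for almost every $t$. It remains to sum over $j$. ∎

The third lemma shows that the roughness of $g$ is spread over the whole circle.

**Lemma 3.4.** *Under the assumptions of Theorem 3.1(ii), $f=u(t,\cdot)+\varrho$ satisfies (C) and (D) with $s=1/2$ for every irrational $t$.*

*Proof.* Let $g$ have the jumps $\gamma_\nu$ at the points $y_\nu$. Then $g_1=g-\sum_\nu\gamma_\nu\sigma(\cdot-y_\nu)$ is continuous and of bounded variation. Hence

$$\|\delta_hg_1\|_2^2\le\|\delta_hg_1\|_\infty\|\delta_hg_1\|_1=o(h).$$

The evolution preserves this norm, and also $\|\delta_h\varrho\|_2^2=o(h)$. Up to an error $o(h^{1/2})$ in $L_2$, we may thus replace $\delta_hf$ by

$$E_h(x)=h\sum_n\psi(nh)A(n)\,e(t\omega(n)+nx),$$

where $A(n)=\sum_\nu\gamma_\nu e(-ny_\nu)$ and $\psi(\xi)=(e(\xi)-1)/(2\pi i\xi)$. Note that $\int|\psi|^2=1$ and $|\psi|+|\psi'|\lesssim(1+|\xi|)^{-1}$.

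The $k$-th Fourier coefficient of $h^{-1}|E_h|^2$ equals $h\sum_n|\psi(nh)|^2z_k(n)+o(1)$, where

$$z_k(n)=A(n+k)\overline{A(n)}\,e\big(t\omega(n+k)-t\omega(n)\big).$$

As $h\to0$, this tends to the Cesàro mean of $z_k$, as one sees by approximating $|\psi|^2$ with step functions. We distinguish three cases.

- For $k=0$ the mean is $\sum_\nu|\gamma_\nu|^2>0$.
- For $k\ne0$ and $d\ge3$ it vanishes by Weyl's equidistribution theorem.
- For $d=2$ it vanishes unless $2\beta kt\equiv y_\nu-y_{\nu'}\pmod1$ for some $\nu,\nu'$. As $t$ is irrational, this happens for finitely many $k$ only.

Thus $h^{-1}|E_h|^2dx$ converges weakly to a measure whose density is a non-negative, non-zero trigonometric polynomial. This proves (C).

If $\omega$ is odd and $g,\varrho$ are real, then $f$ is real. Now let $d$ be even. The $k$-th coefficient of $h^{-1}E_h^2$ tends to a multiple of the mean of

$$A(n)A(k-n)\,e\big(t\omega(n)+t\omega(k-n)\big).$$

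Each phase occurring here has degree $d$ and the irrational leading coefficient $2\beta t$. So the mean vanishes for every $k$. Since $h^{-1}E_h^2$ is bounded in $L_1$, (D) follows. ∎

*Proof of Theorem 3.1.* Part (i) follows from (3), (5) and Minkowski's inequality.

For (ii), note that the dyadic blocks of $\varrho$ satisfy $\|\varrho_j\|_\infty+V_2(\varrho_j)\lesssim2^{-j/4}$ and $\|\varrho_j\|_4\lesssim2^{-j/2}$. Hence $\varrho$ is continuous, $V_2(\varrho)<\infty$, and $\|\delta_h\varrho\|_4\lesssim h^{1/2}$. For irrational $t$, the function $f=u(t,\cdot)+\varrho$ is therefore continuous, and it satisfies (A) with $s=1/2$ by (i) and (2).

Condition (B) follows from (3) and Lemma 3.3. For $d\le3$ we let $\mathcal H$ consist of the reciprocal denominators of the convergents of $\tau$. Lemma 3.4 gives (C) and (D), so Theorem 2.1 applies. ∎

**Remark 3.5.** (i) The uniform boundedness of $H_P$ is due to Arkhipov and Oskolkov [1], and so is the idea of sorting scales by rational approximation. For $d=2$, variation bounds in the two coordinate directions were obtained by Oskolkov and Chakhkiev [18]. We have not seen the variation bound for $d\ge3$.

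(ii) By Remark 2.3(iii), the lower box dimension is also $3/2$ for almost every $t$. For $d\le3$, Roth's theorem shows that this includes all algebraic irrational $t$.

(iii) For almost every $t$, we may apply [9, Theorem 2.1] to $u(t,\cdot)$ with $p=2$, $p_z=4$ and $z=\overline s_2=1/2$. It shows that the limit regularity in the adaptivity scale is $\overline\alpha_2=1/2$. At such times best $N$-term wavelet approximation has no higher order than uniform approximation.

### 3.2 The Korteweg–de Vries and the cubic Schrödinger equation

On $\mathbb R/2\pi\mathbb Z$ we consider

$$U_t+U_{xxx}+UU_x=0\quad\text{(KdV)},\qquad iU_t+U_{xx}\pm|U|^2U=0\quad\text{(NLS)},$$

with $U(0)=g$. For KdV we take $g$ real. Both problems are globally well posed in $L_2$. We rely on the following smoothing property.

**Proposition 3.6** (Erdoğan and Tzirakis [11, 12]). *Let $g\in H^s$ with $s>0$, and let $t\in\mathbb R$.*

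- *For KdV, $U(t)$ differs from a translate of $e^{-t\partial_x^3}g$ by a function in $H^{s+a}$ for every $a<1$.*
- *For NLS, $U(t)$ differs from a unimodular constant times $e^{it\partial_x^2}g$ by a function in $H^{s+a}$ for every $a<\min\{2s,1/2\}$.*

**Theorem 3.7.** *Let $g$ have bounded variation and a finite, non-zero number of jumps. Then, for both equations, $U(t,\cdot)$ has dimension $3/2$ whenever $t/2\pi$ is irrational.*

*Proof.* We have $g\in H^s$ for all $s<1/2$, so the differences in Proposition 3.6 lie in $H^{3/4}$. Rescale $t$ and $x$ by $2\pi$, and absorb the translation or the constant into $g$. Then Theorem 3.1(ii) applies with $\omega(n)=n^3$ or $\omega(n)=-n^2$. ∎

### 3.3 Lines in space-time

Let $g$ be a non-constant step function with jumps $\gamma_\nu$ at $y_\nu$. For $x_0,v\in\mathbb R$ we study

$$f(t)=u(t,x_0+vt)=\widehat g(0)+\sum_{n\ne0}\frac{B(n)}{2\pi in}\,e(\lambda_nt),$$

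where $\omega(n)=n^d$, $\lambda_n=n^d+vn$ and $B(n)=\sum_\nu\gamma_\nu e(n(x_0-y_\nu))$. For $d=2$ we call the line *resonant* if $v\in\mathbb Z$ and $B(n)=B(-n-v)$ for all $n$.

**Theorem 3.8.** *(i) Let $d=2$, and let $x_0,v\in\mathbb R$ be arbitrary.*

- *If the line is not resonant, then $f$ has dimension $7/4$.*
- *If it is resonant and $v\ne0$, then $f$ has dimension $5/4$.*
- *If it is resonant and $v=0$, then $f$ is constant.*

*(ii) Let $d=3$, let $g$ be real, and let $v\in\mathbb R$. Then $f$ has dimension $11/6$ for almost every $x_0$.*

We first collect equal frequencies. If $d=2$ and $v\in\mathbb Z$, then $\lambda_n=\lambda_{-n-v}$. For large $n$ the combined coefficient $b_n$ satisfies

$$2\pi i\,b_n=\frac{B(n)-B(-n-v)}n+\frac{vB(-n-v)}{n(n+v)}.$$

For $v=0$ this holds for all $n\ge1$, which proves the assertion on constant $f$. In all remaining cases, up to finitely many exponentials,

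$$f(t)=\sum_{n\in\Lambda}b_ne(\lambda_nt),\qquad b_n=D(n)n^{-\ell}+O(|n|^{-\ell-1}).\tag{7}$$

Here $\Lambda=\{n>n_0\}$ if $d=2$ and $v\in\mathbb Z$, and $\Lambda=\{|n|>n_0\}$ otherwise. The sequence $D$ is a non-zero finite combination of characters. We have $\ell=2$ on resonant lines and $\ell=1$ otherwise. Put

$$s=\frac{2\ell-1}{2d}.$$

We have to show that $f$ has dimension $2-s$.

**Lemma 3.9.** *The function $f$ satisfies (C) and (D).*

*Proof.* For large $n_0$ we have $|\lambda_n-\lambda_m|\gtrsim|n|$ for distinct $n,m\in\Lambda$. This is clear for $d=3$. For $d=2$ it follows from $\lambda_n-\lambda_m=(n-m)(n+m+v)$, because both factors are bounded away from zero and their sum is $2n+v$. In particular, (7) converges locally in $L_2$.

Put $a_n=b_n(e(h\lambda_n)-1)$, so that $|a_n|\lesssim h|n|^2$. Since $|D|^2$ has a positive mean, splitting the sum at $|n|\approx h^{-1/d}$ shows that $\sum|a_n|^2\asymp h^{2s}$.

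For $\varphi\in C_c^\infty(\mathbb R)$, the separation gives $\sum_{m\ne n}|\widehat\varphi(\pm(\lambda_n-\lambda_m))|\lesssim|n|^{-6}$. Using $2|a_na_m|\le|a_n|^2+|a_m|^2$, we find

$$\int\varphi\,\Big|\sum_{n\in\Lambda}a_ne(\lambda_nt)\Big|^2dt=\widehat\varphi(0)\sum_{n\in\Lambda}|a_n|^2+O(h^2).$$

The omitted exponentials change $\delta_hf$ only by $O(h)$. This proves (C).

For $d=3$ the function $f$ is real. For $d=2$ we have $\lambda_n+\lambda_m\gtrsim n^2+m^2$. The same integral without the absolute value is then $O(h^2)$, which proves (D). ∎

The next lemma is in the spirit of [17]. We include a proof.

**Lemma 3.10.** *For $d=2$, the function $f$ is continuous.*

*Proof.* Write $H(t,x)$ and $Q_j(t)$ for $H_P(x)$ and $Q_j(P)$ with $P(n)=tn^2$. Since $c_2=1/2$, estimate (5) reads

$$\sup_x|H(t,x)-H^{\le j}(t,x)|\lesssim Q_j(t)^{-1/2+\varepsilon}.\tag{8}$$

Each $Q_j$ is continuous, and $Q_j(t_0)\to\infty$ for irrational $t_0$. This gives continuity at irrational times.

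For rational $t_0$, the function $H(t_0+t,\cdot)$ is a fixed finite combination of translates of $H(t,\cdot)$, as in (4). It remains to show that $H(t,y+vt)\to H(0,y)$ as $t\to0$, for every $y$.

Fix a large $L$ and choose $j$ with $L\le4^j|t|<4L$. For small $t$ we have $Q_j(t)\ge L$, so the error in (8) is $O(L^{-1/4})$. Moreover,

$$H^{\le j}(t,y+vt)=\int k(z+2^jvt)\,\sigma(y-2^{-j}z)\,dz,\qquad\widehat k(\xi)=\chi(\xi)e(4^jt\xi^2).$$

The kernels $k$ are even, have integral $1$, and stay in a bounded set of Schwartz functions. Since $2^jvt\to0$, the integral tends to $(\sigma(y+)+\sigma(y-))/2=H(0,y)$. Now let $L\to\infty$. ∎

*Proof of Theorem 3.8.* (i) It remains to verify (A) and (B). We claim that for $|a_n|\le1$,

$$\int_J\Big|\sum_{|n|\le N}a_ne(\lambda_nt)\Big|^4dt\lesssim N^{2+\varepsilon}.\tag{9}$$

Majorize the indicator of $J$ by an integrable function with Fourier support in $[-1,1]$. It then suffices to count the quadruples with $|\lambda_{n_1}+\lambda_{n_2}-\lambda_{n_3}-\lambda_{n_4}|\le1$. Put $k=n_1-n_3$, $l=n_4-n_2$, $K=n_1+n_3$ and $L=n_2+n_4$. The condition becomes

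$$|kK-lL+v(k-l)|\le1.$$

The pair $(k,l)=(0,0)$ contributes $O(N^2)$. For any other pair, $kK-lL$ takes at most three values. Each value is attained by $O(1+N\gcd(k,l)/\max\{|k|,|l|\})$ pairs $(K,L)$. Since $\sum_{0\le l\le k}\gcd(k,l)\lesssim k^{1+\varepsilon}$, summation proves (9).

On a non-resonant line let $f_j$ be the restriction of $H_{t\omega,j}*dg$. On a resonant line let $f_j$ be the part of (7) with $2^j\le n<2^{j+1}$. In both cases (9) gives

$$\|f_j\|_{L_4(J)}+4^{-j}\|f_j'\|_{L_4(J)}\lesssim4^{-j(s-\varepsilon)}.\tag{10}$$

Summation yields (B) with $\mathcal H=(0,1)$.

To prove (A), choose $i$ with $4^i\le h^{-1}<4^{i+1}$. The blocks with $j\le i$ contribute at most $\sum_{j\le i}\|f_j'\|_{L_1(J)}\lesssim h^{s-1-\varepsilon}$ to $O_h(f;J)$.

On a resonant line we have $s=3/4$. By (2), (10) and Lemma A.1, the remaining blocks contribute at most a constant times

$$h^{-3/4}\sum_{j>i}V_4(f_j;J)\lesssim h^{-3/4}\sum_{j>i}4^{-j(1/2-\varepsilon)}\lesssim h^{-1/4-\varepsilon}.$$

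On a non-resonant line we have $s=1/4$, and we use (8). If $Q_i(t)\le R$, then $|t-a/q|\le4Rh/q$ for some $q\le R$, with $a$ an integer nearest to $qt$. Such $t\in J$ meet $O(\sum_{q\le R}q(1+R/q))=O(R^2)$ grid intervals. We sort the grid intervals by the minimum of $Q_i$ on them and obtain

$$O_h\Big(\sum_{j>i}f_j;J\Big)\lesssim\sum_{\substack{R\le h^{-1/2}\\R\text{ dyadic}}}R^2R^{-1/2+\varepsilon}+h^{-1}h^{1/4-\varepsilon}\lesssim h^{-3/4-\varepsilon}.$$

This is (A) in both cases, and Theorem 2.1 applies.

(ii) Put $u_j(t,\cdot)=H_{t\omega,j}*dg$. Proposition A.3 and partial summation, as in (6), give

$$\|u_j\|_{L_p(\mathbb T^2)}+8^{-j}\|(\partial_t+v\partial_x)u_j\|_{L_p(\mathbb T^2)}\lesssim\begin{cases}2^{-j(1/2-\varepsilon)},&p=6,\\2^{-j(2/5-\varepsilon)},&p=10.\end{cases}$$

Let $f_j(t)=u_j(t,x_0+vt)$. By Fubini's theorem and the Borel–Cantelli lemma, for almost every $x_0$ the same bounds hold for $\|f_j\|_{L_p(J)}+8^{-j}\|f_j'\|_{L_p(J)}$, on every $J$.

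The case $p=6$ yields (B) with $s=1/6$. Moreover, Lemma A.1 gives

$$V_6(f_j;J)\lesssim2^{j\varepsilon},\qquad\|f_j\|_{L_\infty(J)}\lesssim2^{-j(1/10-\varepsilon)}.$$

Hence $f$ is continuous, and (A) follows from Remark 2.2. Together with Lemma 3.9, Theorem 2.1 completes the proof. ∎

**Remark 3.11.** Berry's particle in a box [2] corresponds to $g=\operatorname{sgn}$ on $(-1/2,1/2)$. Here $B(n)=2(1-(-1)^n)e(nx_0)$. A line is resonant exactly when $v$ is even, $4x_0\in\mathbb Z$ and $(v+2)x_0\in\mathbb Z$. Theorems 3.1 and 3.8 therefore prove all three one-dimensional predictions of [2, 3] for the density, and identify the lines on which each value occurs. On resonant lines $f$ resembles Riemann's non-differentiable function, whose dimension $5/4$ was found by Chamizo and Córdoba [5].

**Remark 3.12.** For $d\ge4$ we do not know whether Theorem 3.1(ii) holds at every irrational time. Only the analogue of Lemma 3.3(i) is missing. We also make no claim about Hausdorff dimension, or about Berry's conjecture for boxes of arbitrary shape in several variables.

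## A Appendix: Basics on variation and exponential sums

### A.1 Variation

**Lemma A.1.** *For $F\in C^1(J)$, $1\le p<\infty$ and $M\ge1$,*

$$\|F\|_{L_\infty(J)}+V_p(F;J)\le C_{J,p}\,M^{1/p}\big(\|F\|_{L_p(J)}+M^{-1}\|F'\|_{L_p(J)}\big).$$

*In particular, a trigonometric polynomial of degree $O(M)$ with coefficients $O(1/M)$ has $2$-variation $O(1)$.*

*Proof.* Divide $J$ into intervals $J_i$ of length comparable to $1/M$, and put $m_i=\sup_{J_i}|F|+\int_{J_i}|F'|$. In any partition, the increments within $J_i$ contribute at most $m_i^p$. At most two further increments have an endpoint in $J_i$. Hence $V_p(F;J)^p\lesssim\sum_im_i^p$. Now use $m_i\lesssim\int_{J_i}(M|F|+|F'|)$ and Hölder's inequality. The last assertion follows from Parseval's identity. ∎

### A.2 Exponential sums

We use the following elementary spacing property.

**(S)** Let $|\alpha-a/q|\le q^{-2}$ and $\gcd(a,q)=1$. As $k$ runs through $q$ consecutive integers, each arc of $\mathbb T$ of length $1/q$ contains $O(1)$ of the points $\alpha k$.

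**Proposition A.2** (Weyl's inequality). *For $d\ge2$ there is $c_d\in(0,1/2]$, with $c_2=1/2$, such that for all real polynomials $P$ of degree at most $d$ and all $w\in C_c^\infty(-2,2)$,*

$$\Big|\sum_nw(2^{-j}n)\,e(P(n))\Big|\le C_{d,w}\,2^jQ_j(P)^{-c_d}.$$

*Proof.* Put $N=2^j$ and $Q=Q_j(P)$. We use the inverse form of Weyl's theorem; see [14, Proposition 4.3]. It states that if $|\sum_{n=1}^Me(P(n))|\ge\eta M$, then there is a positive integer $q\lesssim\eta^{-C}$ with $\|q\alpha_k\|\lesssim\eta^{-C}M^{-k}$ for $1\le k\le d$, where $C=C(d)$.

If such a sum has length $M\le2N$ and modulus $\eta N$, then $M\ge\eta N$, and hence $Q\lesssim\eta^{-C-d}$. The same holds for $P(-n)$. Partial summation gives the claim with $c_d=1/(C+d)$.

For $d=2$, Dirichlet's theorem provides coprime $a,q$ with $q\le2N^2/Q$ and $|q\alpha_2-a|\le Q/(2N^2)$. The definition of $Q$ then forces $q\ge Q/2$. By differencing, Poisson summation and (S), the squared modulus of the sum is at most a constant times

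$$N\sum_{|k|\le4N}\big(1+N\|2\alpha_2k\|\big)^{-2}\lesssim N\Big(\frac Nq+1\Big)\Big(1+\frac qN\Big)\lesssim\frac{N^2}Q.\qquad∎$$

**Proposition A.3** (Hua [15]). *The sum $S_M(t,x)=\sum_{n=1}^Me(tn^3+xn)$ satisfies*

$$\int_{\mathbb T^2}|S_M|^6\lesssim M^{3+\varepsilon},\qquad\int_{\mathbb T^2}|S_M|^{10}\lesssim M^{6+\varepsilon}.$$
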